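# Tight Sequents and Modular Goal-directed Proof Search

Claude

*Autonomous unpublished manuscript*

**Summary.** Stone showed that first-order multi-modal programs with disjunction admit goal-directed proofs in which every deferred case uses its new assumption at once. His argument carries a derivation through six intermediate calculi. I give a short proof of the same theorem that uses no intermediate calculus and permutes no inferences. Call a sequent *tight* if any one of its members can be made to appear in the first block of a goal-directed proof. Two substitution arguments show that tightness passes through the logical rules, and a standard saturation argument completes the proof.

**Contents.** 1 Introduction · 2 First-order multi-modal deduction · 3 Modular goal-directed proof search · 4 Assessment and conclusions · A Proof of Theorem 1

## 1 Introduction

This paper concerns the completeness of goal-directed search under a strict discipline of case analysis. A goal-directed interpreter that meets a disjunctive assumption pursues one disjunct and defers the other to a new *block* of the proof, where search restarts. Following Loveland (1991), the new block is *canceled* if it uses the deferred disjunct itself, without waiting for a later case. Stone (2001, 2005) proved that canceled blocks suffice in his modal calculus SCLP. This is what makes restarts modular: the interpreter need only try goals within the scope of the deferred disjunct.

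### 1.1 Problem Statement

Cancellation is awkward to prove by induction. Given proofs from $p$ and from $q$, we want a proof from $p\vee q$. But the proof from $q$ may first use $q$ in a late block, and then it cannot serve as the deferred case.

The remedy is to keep one proof for each assumption, with that assumption used in the first block. Take Stone's example, the goal $f$ and the program
$$a\vee b,\quad c\vee d,\quad a\supset f,\quad c\supset f,\quad (b\wedge d)\supset f .$$
Each of $\{c,\ c\supset f\}$ and $\{b,\ d,\ (b\wedge d)\supset f\}$ proves $f$ in one block that uses all its members. We can join these two proofs at $c\vee d$ in two ways.

- Start with the first proof, obtain $c$ from $c\vee d$, and defer $d$ to the second.
- Start with the second proof, obtain $d$ from $c\vee d$, and defer $c$ to the first.

Each remaining assumption is used in the first block of one of the results, so the invariant persists. In particular, the second result uses $b$ at once, and can serve as the deferred case of $a\vee b$. The task is to maintain this invariant for nested formulas, quantifiers and modal scopes.

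### 1.2 The results and their context

I prove Theorem 3 of Stone (2001), stated below as Theorem 1, for the full first-order language and every modal regime he allows. Only definitions are assumed from that paper.

Stone's proof is the only earlier one I know. It first reorders inferences by a double induction. It then introduces segments and blocks through the intermediate calculi, keeping each block canceled, linked, isolated, simple, balanced and spanned. Here tightness takes the place of that machinery.

Several ingredients have precedents. Joining two proofs at a disjunction in both orders is the central step of Stone's block conversion, and Lemma 2 is his observation. Tightness is modeled on completeness proofs that allow any clause of a minimal unsatisfiable set to be the start clause, in the tradition of Anderson and Bledsoe (1970); see Hähnle, Murray and Rosenthal (1997) for negation normal form. Showing that unrestricted rules are admissible is a familiar route to the completeness of focused calculi (Simmons, 2014). The replacement of restart goals resembles the structural substitution of Parigot (1992). The saturation argument is the usual one for consistency properties (Fitting, 1983).

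Nadathur and Loveland (1995) and Nadathur (1998) justify restarts in classical sequent calculi without requiring cancellation. Tokuo (2026) proves a focalization theorem for a different, nested multi-modal calculus that does not distinguish programs from goals.

### 1.3 Outline

Section 2 recalls the language and the unrestricted calculus SCL. Section 3 presents SCLP, states the theorem, and proves the closure properties of tight sets. Section 4 draws some consequences. Appendix A derives the theorem from the closure properties.

## 2 First-order multi-modal deduction

### 2.1 Syntax

Fix a countable signature. With $A$ atomic, goal formulas and program formulas are given by
$$\begin{aligned}
G&::=A\mid G\wedge G\mid G\vee G\mid\exists xG\mid\Box_iG\mid\Box_i\forall xG\mid\Box_i(D\supset G),\\
D&::=A\mid D\wedge D\mid D\vee D\mid\forall xD\mid\exists xD\mid\Box_iD\mid G\supset D.
\end{aligned}$$

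Proofs also contain *Herbrand terms*. These are first-order terms $h^k_B(\mu,X)$, where $B$ is a quantified formula, and modal terms $\eta^u_B(\mu,X)$, where $B$ has the form $\Box_iC$. Here $k$ and $u$ are natural numbers, $\mu$ is a *prefix* (a finite sequence of modal terms), and $X$ is a finite sequence of constants, first-order terms and prefixes.

I call $\mu$ the *home* of the term. The *index* of a modal term is $u$, and its *modality* is $i$. First-order superscripts do not count as indices. Herbrand terms are closed. Their subscripts are part of their syntax, so terms and formulas are generated by one recursion, and "occurs" includes occurrence in subscripts.

An *item* is a signed expression: a *statement* $+B^\mu_X$ or a *goal* $-B^\mu_X$. Its *label* is $\mu$ and its *tracking* is $X$. I identify a sequent $\Gamma\to\Delta$ with the multiset of items that gives $\Gamma$ the sign $+$ and $\Delta$ the sign $-$. A sequent is *initial* if it consists of program statements and goals with empty labels and empty tracking, and contains no Herbrand terms.

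### 2.2 Proof theory

Side conditions use two judgments: $\mu/\nu:i$ says that $\nu$ is $i$-accessible from $\mu$, and $t:\mu$ says that $t$ exists at $\mu$. A modal term $\eta$ with home $\mu$ and modality $i$ supplies the fact $\mu/\mu\eta:i$. A first-order Herbrand term exists at its home, and constants exist everywhere. A fixed *regime* makes each modality K, T, K4 or S4 and specifies inclusions among modalities. Accessibility is closed under the corresponding reflexivity, transitivity and inclusion rules, and existence persists along accessibility.

We need just two properties of these judgments.

- **(T1)** If $t:\mu$ and $t$ is a Herbrand term, then the home of $t$ is an initial segment of $\mu$.
- **(T2)** Let $r$ fix constants and act termwise on prefixes. Suppose it sends each Herbrand term with home $\mu$ to one with home $r\mu$, preserving kind (first-order or modal) and modality. Then $\mu/\nu:i$ implies $r\mu/r\nu:i$, and $t:\mu$ implies $rt:r\mu$.

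Property (T1) holds because accessibility only extends prefixes. For the same reason, a derivation of $\mu/\nu:i$ or $t:\nu$ needs only the facts supplied by $t$ and by the terms of the sequence $\nu$. Applying $r$ to that derivation gives (T2).

The table classifies the compound items $E=\pm B^\mu_X$. Components keep the label $\mu$ and tracking $X$ unless shown otherwise.

| Type | $E$ | Components |
|---|---|---|
| unary | $+(C\wedge C')$ | $+C,\ +C'$ |
| unary | $-(C\vee C')$ | $-C,\ -C'$ |
| unary | $+\forall xC$ or $-\exists xC$ | $C[t/x]^\mu_{X,t}$ with the sign of $E$, for any $t:\mu$ |
| unary | $+\exists xC$ or $-\forall xC$ | $C[h/x]^\mu_{X,h}$ with the sign of $E$, for any $h=h^k_B(\mu,X)$ |
| unary | $+\Box_iC$ | $+C^{\mu\nu}_{X,\mu\nu}$, for any $\mu/\mu\nu:i$ |
| binary | $+(C\vee C')$ | $+C,\ +C'$ |
| binary | $-(C\wedge C')$ | $-C,\ -C'$ |
| binary | $+(C\supset C')$ | $-C,\ +C'$ |

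An item $E=-B^\mu_X$ with $B=\Box_iC$ is a *modal goal*. For an index $u$, put $\eta=\eta^u_B(\mu,X)$ and
$$N_u(E)=\begin{cases}\{+D^{\mu\eta}_{X,\mu\eta},\ -G^{\mu\eta}_{X,\mu\eta}\}&\text{if }C=D\supset G,\\[2pt]
\{-C^{\mu\eta}_{X,\mu\eta}\}&\text{otherwise.}\end{cases}$$

**Definition 1 (SCL).** A sequent is an axiom if it contains $+A^\mu_X$ and $-A^\mu_Y$ with $A$ atomic. Read upward, each rule keeps its principal item and adds to the sequent as follows.

1. A unary item adds one component, or both components in the two propositional cases.
2. A binary item yields two premises, each adding one of its components.
3. A modal goal $-(\Box_iC)^\mu_X$ adds $-C^{\mu\eta}_{X,\mu\eta}$, where $\eta=\eta^u_{\Box_iC}(\mu,X)$ for any $u$.
4. An item $-(D\supset G)^\mu_X$ adds $+D^\mu_X$ and $-G^\mu_X$.

No rule of SCL has a freshness condition.

## 3 Modular goal-directed proof search

### 3.1 Overview

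I write Stone's sequent $\Gamma;U\to V;\Delta$ as $S;\,U\to V$. The *context* $S$ is the finite multiset of items formed from $\Gamma$ and $\Delta$. The *focus* $U\to V$ has at most one current statement $U$ and at most one current goal $V$. The notation $S+P$ adds a new occurrence of $P$ to $S$.

**Definition 2 (SCLP).** Below, $\alpha$ is an atomic goal. The axioms are $S;\ {+A^\mu_X}\to{-A^\mu_Y}$ with $A$ atomic. Two rules *select* an occurrence of an item $P$ in $S$:
$$\frac{S;\ P\to\alpha}{S;\ \to\alpha}\ (\text{decide})\qquad\qquad\frac{S;\ \to P}{S;\ \to}\ (\text{restart})$$
For a unary item $E$ with component $P$, the rule is one of
$$\frac{S;\ P\to\alpha}{S;\ E\to\alpha}\qquad\qquad\frac{S;\ \to P}{S;\ \to E}$$
according to its sign. For a binary item $E$ with components $P,Q$, the rules are
$$\frac{S;\ \to P\qquad S;\ \to Q}{S;\ \to E}\,(\to\wedge)\qquad
\frac{S;\ \to P\qquad S;\ Q\to\alpha}{S;\ E\to\alpha}\,(\supset\to)$$
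$$\frac{S;\ P\to\alpha\qquad S+Q;\ \to}{S;\ E\to\alpha}\,(\vee\to)$$
In $(\vee\to)$ either disjunct may be $P$, and the second premise is called *deferred*. For a modal goal $E=-B^\mu_X$, with $P$ the goal in $N_u(E)$, the rule is
$$\frac{S+N_u(E);\ \to P}{S;\ \to E}\,(\to\Box)$$
provided that the symbol $\eta^u_B$ does not occur in $S$.

**Definition 3 (Canceled).** Cutting a derivation at its deferred premises divides it into *blocks*. A block is *canceled* if it is the root block, or if the principal formula of one of its axioms descends from the occurrence $Q$ added at its root.

**Theorem 1 (Stone).** *An initial sequent $\Gamma\to\Delta$ is provable in SCL if and only if $\Gamma;\to;\Delta$ has an SCLP derivation in which every block is canceled.*

We will construct derivations of a slightly more special form. A derivation *uses* an occurrence in its root context if its **root block** selects that occurrence. A component of a unary item is *tidy* unless it instantiates $+\forall$ or $-\exists$ with a term containing an index absent from the item's label.

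**Definition 4 (Normal).** An SCLP derivation is *normal* if:

- **(N1)** the index of each $(\to\Box)$ inference occurs nowhere in its conclusion;
- **(N2)** each unary inference has a tidy component;
- **(N3)** the derivation of each deferred premise uses the disjunct added there.

Subderivations of a normal derivation are normal. Every block of a normal derivation is canceled. To see this, start at the decide inference given by (N3) and follow the premises that have a current statement. This path stays in the block and ends at an axiom that descends from the selected occurrence.

**Definition 5 (Tight).** A finite nonempty set $T$ of items is *tight* if, for each $F\in T$, some normal derivation of $T;\to$ uses $F$.

For example, $\{+A^\mu_X,-A^\mu_Y\}$ is tight, by a restart, a decide and an axiom. We will show that every provable initial sequent has a tight subset. Two routine facts come first.

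**Lemma 1 (Weakening).** *If $S\subseteq S'$, a normal derivation of $S;J$ yields a normal derivation of $S';J$ that uses the same occurrences.*

**Proof.** By induction on height, weaken the premises and repeat the last inference. Only $(\to\Box)$ needs preparation. If its index is $u$, first exchange $u$ throughout the derivation with an index that occurs neither there nor in $S'$. By (N1) this fixes the conclusion. It preserves the rules, by (T2), and it preserves normality, height and uses. ∎

**Lemma 2 (Locality).** *If $S;\,P\to\alpha$ is derivable, the label of $P$ is an initial segment of the label of $\alpha$.*

**Proof.** At an axiom the labels agree. Every rule for a current statement has a premise with the same goal, in which the label of the current statement is unchanged or extended. Apply induction. ∎

### 3.2 Replacement

An item can be removed from a context if we have some other way to achieve the effect of selecting it. A *$P$-step* is the change of focus, from premise to conclusion, made by selecting $P$. For a goal it goes from $(\to P)$ to $(\to)$. For a statement it goes from $(P\to\alpha)$ to $(\to\alpha)$, for any atomic goal $\alpha$.

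**Definition 6 (Replaceable).** Let $Z\subseteq S$. An item $P$ is *replaceable by $Z$ in $S$* if the following holds for every $S'\supseteq S$ and every $P$-step from $J'$ to $J$. Given a normal derivation $\rho$ of $S';J'$, there is a normal derivation of $S';J$ that uses all of $Z$ and everything $\rho$ uses.

**Lemma 3 (Replacement).** *Let $P$ be replaceable by $Z$ in $S$, let $S'\supseteq S$, and let $\pi$ be a normal derivation of $S'+P;\,J$. Then $S';J$ has a normal derivation that uses every member of $S'$ used by $\pi$. If $\pi$ uses the displayed occurrence of $P$, the new derivation also uses all of $Z$.*

**Proof.** By induction on $\pi$. Each premise of the last inference has a context $S''+P$ with $S''\supseteq S'$, so the induction hypothesis removes $P$ from it. If the last inference selects the displayed $P$, apply Definition 6 to the transformed premise.

Otherwise repeat the last inference, or the axiom if there are no premises. Conditions (N1) and (N2) survive the removal of $P$. Condition (N3) survives because a deferred disjunct belongs to $S''$ and so is still used. The claims about uses follow because the root block consists of the last inference and the root blocks of its non-deferred premises. ∎

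We will apply this in the following form.

> **(R)** Suppose $T+P$ is tight, $T\subseteq S$, and $P$ is replaceable by $\{E\}$ in $S$. Then each member of $T\cup\{E\}$ is used by some normal derivation of $S;\to$.

For $F\in T$, take the derivation of $T+P;\to$ that uses $F$. For $E$, take the one that uses $P$. Weaken its context to $S+P$ and apply Lemma 3.

**Lemma 4 (Unary items).** *Let $P$ be a tidy component of a unary item $E$. If $T+P$ is tight, so is $T\cup\{E\}$.*

**Proof.** The item $P$ is replaceable by $\{E\}$ in $T\cup\{E\}$: given $\rho$, apply the rule for $E$ and then select $E$. Now use (R). ∎

### 3.3 Block structure

The next lemma generalizes the example of Section 1.1. It is the only place where we create a deferred premise.

**Lemma 5 (Binary items).** *Let $E$ be binary with components $P,Q$. If $T_1+P$ and $T_2+Q$ are tight, so is $S=T_1\cup T_2\cup\{E\}$.*

**Proof.** By (R), it suffices to show that both $P$ and $Q$ are replaceable by $\{E\}$ in $S$. Tightness and weakening give, for every $S'\supseteq S$, a normal derivation $\theta_{S'}$ of $S'+Q;\to$ that uses $Q$.

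*Suppose $E$ is a disjunctive statement.* Given a normal derivation $\rho$ of $S';\,P\to\alpha$, apply $(\vee\to)$ to $\rho$ and $\theta_{S'}$, and then decide on $E$. The result is normal because $\theta_{S'}$ uses $Q$. It uses $E$ and everything $\rho$ uses. Thus $P$ is replaceable, and by symmetry so is $Q$.

*Suppose $E$ is a conjunctive goal or an implicative statement.* In both cases the first component $P$ is a goal, and we have:

> **(∗)** If $S'\supseteq S$ and $\rho$ is a normal derivation of $S';\to P$, then $Q$ is replaceable in $S'$ by $E$ together with the occurrences that $\rho$ uses.

Indeed, given a derivation of the premise of a $Q$-step, weaken $\rho$ to its context, join the two by $(\to\wedge)$ or $(\supset\to)$, and select $E$.

To replace $P$, let $\rho$ be a normal derivation of $S';\to P$. By (∗), Lemma 3 applies to $\theta_{S'}$. It gives a normal derivation of $S';\to$ that uses $E$ and everything $\rho$ uses, as required.

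To replace $Q$, take a normal derivation of $T_1+P;\to$ that uses $P$. A block can restart only at its root, so the last inference is a restart on $P$. Weaken its premise to $S+P;\to P$. We have just shown $P$ replaceable, so Lemma 3 gives a normal derivation of $S;\to P$. Now (∗), with $S'=S$, shows that $Q$ is replaceable by $\{E\}$ in $S$. ∎

### 3.4 Modularity

For a modal goal we must discharge a local assumption and a local restart goal together. Locality ensures that the assumption cannot be touched until that goal has been restarted.

**Lemma 6 (Modal goals).** *Let $E$ be a modal goal, let $u$ be an index that occurs in neither $E$ nor $T$, and put $N=N_u(E)$. If $T+N'$ is tight for some nonempty $N'\subseteq N$, then $S=T\cup\{E\}$ is tight.*

**Proof.** We prove the following claim by induction on $\pi$.

> Suppose $S'\supseteq S$, the index $u$ occurs in neither $S'$ nor $J$, and $\pi$ is a normal derivation of $S'+N;\,J$. Then $S';J$ has a normal derivation that uses every member of $S'$ used by $\pi$, and that uses $E$ if $\pi$ uses a member of $N$.

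Suppose the last inference restarts on the goal $P$ in $N$. Its premise is $S'+N;\to P$. Keep the derivation of this premise unchanged, apply $(\to\Box)$ with index $u$, and restart on $E$. Condition (N1) holds because $u$ does not occur in $S'$, which contains $E$.

The last inference cannot decide on a statement in $N$. That statement's label contains $u$, and by Lemma 2 it would be an initial segment of the label of the goal in $J$.

In all other cases, each premise has the form $S''+N;\,J'$, where $S''\supseteq S'$ and $u$ occurs in neither $S''$ nor $J'$. We check this rule by rule.

- A selection takes its item from $S'$.
- The propositional rules and the rules for $+\exists$ and $-\forall$ introduce no new index.
- By (N2), neither do the rules for $+\forall$ and $-\exists$.
- The rule for $+\Box_i$ introduces a label which, by Lemma 2, is an initial segment of the current goal's label.
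- By (N1), the index of a $(\to\Box)$ inference differs from $u$, since $u$ occurs in $N$.

So we can apply the induction hypothesis to the premises and repeat the inference, as in Lemma 3. This proves the claim.

Now weaken the derivations that witness the tightness of $T+N'$ to the context $S+N$, and apply the claim. A derivation using $F\in T$ yields one using $F$. A derivation using a member of $N'$ yields one using $E$. ∎

Lemmas 4–6 say that the sets with no tight subset form a consistency property. Appendix A saturates such a set and shows that no SCL proof can refute it. This establishes Theorem 1.

## 4 Assessment and conclusions

The proof gives some extra control over the first block. Suppose a provable initial sequent ceases to be provable when an item $F$ is deleted. By Appendix A.2 the sequent has a tight subset, and by Appendix A.1 that subset must contain $F$. Hence some derivation with all blocks canceled selects $F$ in its root block. The proof also depends on the regime only through (T1) and (T2). It gives no bound on the size of the resulting derivation.

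As in Stone's proof, the end-sequent is written in the specification language, without Herbrand terms. The argument below needs only the absence of modal Herbrand terms, and this much is necessary. Let $B=\Box_i\forall x\,q(x)$, let $\eta=\eta^0_B(\epsilon)$ with $\epsilon$ the empty prefix, and let $h=h^0_{\forall x\,q(x)}(\eta,\eta)$. Then SCL proves $\Box_iq(h)\to B$ by choosing $\eta$ and $h$. SCLP cannot, because its freshness condition forbids $\eta$.

## A Proof of Theorem 1

### A.1 From SCLP to SCL

By induction on an SCLP derivation, every SCL sequent that contains all the items of its context and focus, ignoring multiplicity, is provable. Axioms become axioms, and selections need no inference.

For any other inference, apply the SCL rule to the same principal item. For $-\Box_i(D\supset G)$, apply rule 3 and then rule 4. Since SCL discards nothing, each resulting premise contains all the items of the corresponding SCLP premise. ∎

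### A.2 From SCL to SCLP

Let $S_0$ be the set of items in the initial sequent. If $S_0$ has a tight subset, Lemma 1 gives a normal derivation of $\Gamma;\to;\Delta$, and all its blocks are canceled. So suppose $S_0$ has no tight subset. We show that the sequent has no SCL proof.

**Saturation.** Call a set *open* if it has no tight subset. Let $S$ be finite and open, and let $E\in S$.

- If $E$ is unary with tidy component $P$, then $S\cup\{P\}$ is open.
- If $E$ is binary with components $P,Q$, then $S\cup\{P\}$ or $S\cup\{Q\}$ is open.
- If $E$ is a modal goal and $u$ does not occur in $S$, then $S\cup N_u(E)$ is open.

In each case, a tight subset of the enlarged set would have to contain a new item. If the assertion failed, Lemma 4, 5 or 6, respectively, would therefore give a tight subset of $S$.

There are countably many items. Starting from $S_0$, perform these extensions in a fair order, through finite open sets, and let $H$ be the union. Tight sets are finite, so $H$ is open. It has the following properties.

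- **(H1)** $H$ contains no pair $+A^\mu_X$, $-A^\mu_Y$ with $A$ atomic.
- **(H2)** $H$ contains every tidy component of each of its unary members, and some component of each of its binary members.
- **(H3)** For each modal goal $E\in H$ we can fix an index $w(E)$ with $N_{w(E)}(E)\subseteq H$.
- **(H4)** Every index that occurs in a member of $H$ occurs in that member's label.

Property (H1) holds because such a pair is tight. Property (H4) holds in $S_0$ and is preserved by each extension, since only tidy components of unary items are added.

**Interpreting Herbrand terms.** An SCL proof may use indices other than those chosen in $H$, and it may use untidy instances. One map corrects both. Define $r$ by recursion. It fixes constants and variables, and acts termwise on formulas, sequences and items. On modal terms, put
$$r\big(\eta^u_B(\mu,X)\big)=\eta^v_{rB}(r\mu,rX),$$
where $v=w(E)$ if the item $E=-(rB)^{r\mu}_{rX}$ belongs to $H$, and $v=0$ otherwise. On first-order terms, put
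$$r\big(h^k_B(\mu,X)\big)=\begin{cases}h^k_{rB}(r\mu,rX)&\text{if every index in this term occurs in }r\mu,\\[2pt]
h^0_{B_0}(r\mu)&\text{otherwise,}\end{cases}$$
where $B_0$ is a fixed quantified sentence without Herbrand terms. The map $r$ fixes $S_0$, commutes with instantiation of variables, and meets the hypothesis of (T2).

Call an item $E$ *realized* if $rE\in H$, with one exception: $-(D\supset G)^\mu_X$ is realized if $+D^\mu_X$ and $-G^\mu_X$ both are. Call a sequent realized if all its items are. The initial sequent is realized, and by (H1) no axiom is.

It remains to check that an SCL inference with a realized conclusion has a realized premise. Let $E=\pm B^\mu_X$ be its principal item.

- *Propositional rules.* Use (H2), or the exceptional clause for rule 4.
- *The rule for $+\Box_i$.* By (T2), $r$ sends the added item to a component of $rE$. Use (H2).
- *The rules for $+\forall$ and $-\exists$, with term $t$.* By (T2), $rt:r\mu$. If $t$ is a constant it contains no index. Otherwise, by the definition of $r$, every index in $rt$ occurs in the home of $rt$, which is an initial segment of $r\mu$ by (T1). So the image of the added item is a tidy component of $rE$. Use (H2).
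- *The rules for $+\exists$ and $-\forall$, with term $h=h^k_B(\mu,X)$.* By (H4) applied to $rE$, the first clause of the definition of $rh$ applies. So the image of the added item is a component of $rE$. Use (H2).
- *Rule 3, with term $\eta$.* By definition, $r\eta$ is the modal term for $rE$ with index $w(rE)$. The added item is realized by (H3), through the exceptional clause if it is an implication.

An SCL proof of the initial sequent would therefore have a branch of realized sequents ending in an axiom, which is impossible. ∎
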